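# String Peaks of the $t$-$J$ Model at Finite Doping: Exact Dynamical Mean Field Theory to First Order in the Hole Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the dynamical mean field equations of the antiferromagnetic $t$-$J$ model to first order in the hole density $\delta$ at low temperature. The impurity problem is not approximated, and both the hypercubic and the Bethe lattice are covered. We prove that ordered solutions exist at finite $\delta$ and that their spectral weight concentrates on the string levels of a single hole. Every excited string peak acquires a root-mean-square width proportional to $\sqrt\delta$, with a coefficient given in closed form. For the lowest peak this coefficient vanishes because of the Pauli principle. Doping also produces two-hole satellites, whose positions and weights we determine.

## 1 Introduction and Model

A hole in an antiferromagnet cannot move without disturbing the magnetic order. This conflict is central to the physics of the cuprates, and the simplest Hamiltonian containing it is the $t$-$J$ model [1],

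$$H_{t\text{-}J}=-t_0\sum_{\langle ij\rangle\sigma}\big(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+{\rm h.c.}\big)+J\sum_{\langle ij\rangle}\vec S_i\cdot\vec S_j .\tag{1}$$

The operators $\tilde c_{i\sigma}$ act on states without double occupancy. We omit the density interaction, which in infinite dimensions only shifts the chemical potential of the states considered here.

The problem of a single hole is well understood. The hole leaves a string of overturned spins behind it and is confined by a linear potential [2]. In dimension $d=\infty$ its spectrum is exactly a discrete ladder [3]. Logan and Stumpf extended this solution to all temperatures [4], and their result remains the analytic basis for work on spin-polaron peaks in Mott antiferromagnets [5].

Much less is known at a finite density of holes. Obermeier, Pruschke and Keller [6] solved the dynamical mean field theory (DMFT) of (1) numerically in the non-crossing approximation. They found broadened peaks and identified them with the ladder by a fit of their positions. Later studies of the doped problem also rely on approximate self-energies [7], while exact results concern two holes in an undoped background [8]. To our knowledge there is no exact result for the string peaks at finite hole density.

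Here we derive such a result. We obtain the Green's function to first order in $\delta$ and in the density $p$ of thermal spin flips. The variance of the $n$-th peak turns out to be $\gamma_n\delta+\alpha_np$, with explicit coefficients satisfying $\gamma_0=0$ and $\gamma_n>0$ for $n\ge1$.

Section 2 sets up the equations, and Sec. 3 proves that they have ordered solutions. The Green's function is derived in Sec. 4. In Sec. 5 we extract widths and satellites and compare them with the one-hole theory. Section 6 contains a summary.

## 2 Method

We scale $t_0=t/\sqrt{2d}$ and $J=J^*/2d$ and let $d\to\infty$ [9]. The bare density of states $\rho_0$ then has variance $t^2$ (Ref. [6] uses $t^2=1/2$). It is a Gaussian on the hypercubic lattice and a semicircle on the Bethe lattice. We set $\lambda=1$ in the first case and $\lambda=0$ in the second.

The exchange becomes a molecular field. On the sublattice with majority spin $\uparrow$, a spin flip costs

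$$B=Fm,\qquad F=J^*/2,\qquad m=n_\uparrow-n_\downarrow .$$

We describe the impurity in terms of holes. It has the states $\uparrow,\downarrow,0$. With $X^{\alpha\alpha'}=|\alpha\rangle\langle\alpha'|$ and $h^\dagger_\sigma=X^{0\sigma}$, its Hamiltonian is

$$H=BX^{\downarrow\downarrow}+H_{\rm bath}+\sum_\sigma\big(a^\dagger_\sigma h_\sigma+h^\dagger_\sigma a_\sigma\big).\tag{2}$$

The bath is specified by positive measures $\Delta_\sigma(dE)$. Its operators obey

$$\{a_\sigma(\varphi),a^\dagger_\sigma(\varphi')\}=\int\bar\varphi\varphi'\,d\Delta_\sigma,\qquad [H_{\rm bath},a^\dagger_\sigma(\varphi)]=a^\dagger_\sigma(E\varphi),$$

and $a_\sigma=a_\sigma(1)$. The state is $\rho\propto e^{-\beta(H-\mu N)}$, where $N$ counts holes and $\beta=1/T$. The doping is $\delta=\langle X^{00}\rangle$. A hole energy $E$ corresponds to the electronic frequency $\mu-E$. We write the impurity estimates for finitely many bath levels. They are uniform in the number of levels and carry over to continuous baths by approximation.

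We regard $\Psi=\rho^{1/2}$ as a vector in the Hilbert–Schmidt space, on which operators act by left multiplication. The *spectrum* of a vector is its spectral measure for $L=[H,\cdot\,]$. The electron-removal spectrum $A^-_\sigma$ is that of $h_\sigma^\dagger\Psi$ and has mass $n_\sigma$. The addition spectrum $A^+_\sigma$ is the reflected spectrum of $h_\sigma\Psi$ and has mass $\delta$. Their sum $A_\sigma$ satisfies $A^+_\sigma=fA_\sigma$, with $f(E)=1/(1+e^{\beta(E-\mu)})$. Likewise we put $\Delta^+_\sigma=f\Delta_\sigma$ and $\Delta_\sigma^-=(1-f)\Delta_\sigma$.

Let $g_\sigma(z)=\int A_\sigma(dE)/(z-E)$, and define $g^\pm_\sigma(z)$, $\Delta_\sigma(z)$ and $\Delta_\sigma^\pm(z)$ in the same way. The two-sublattice DMFT equations [6,9] are $B=Fm$ and

$$g_\sigma=\int\frac{\zeta_{\bar\sigma}\,\rho_0(e)\,de}{\zeta_\uparrow\zeta_\downarrow-e^2},\qquad \zeta_\sigma=\frac1{g_\sigma}+\Delta_\sigma .\tag{3}$$

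Take $\zeta=(\zeta_\uparrow\zeta_\downarrow)^{1/2}$ in the upper half plane, and let $r=\int\rho_0(e)\,de/(\zeta-e)$. Then (3) gives $g_\uparrow g_\downarrow=r^2$ and $\Delta_\sigma g_\sigma=\zeta r-1$. In the closed upper half plane $r$ is bounded, has no zeros, and has a uniform expansion at infinity. Hence $\zeta r-1=t^2r^2+\lambda t^4r^4+O(r^6)$ throughout, and

$$\Delta_\sigma=g_{\bar\sigma}\left[t^2+\lambda t^4g_\uparrow g_\downarrow+O(|g_\uparrow g_\downarrow|^2)\right],\qquad {\rm Im}\,z>0 .\tag{4}$$

In particular, $\Delta_\sigma$ has mass $t^2(n_{\bar\sigma}+\delta)$.

## 3 Phase diagram

We do not need the phase boundary, only a region in which order is guaranteed.

**Proposition 1.** *Let $0<\delta\le F^2/(2F^2+64t^2)$, $T>0$ and $\delta+2e^{-\beta F/4}\le\frac12$. Then the DMFT equations have a solution with doping $\delta$ and $m\ge\frac12$.*

*Proof.* Consider any bath with masses at most $t^2$. For $O$ commuting with $N$, a Gibbs state obeys the energy–entropy inequality [10]

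$$\langle O^\dagger[H,O]\rangle\ge T\langle O^\dagger O\rangle\ln\frac{\langle O^\dagger O\rangle}{\langle OO^\dagger\rangle}.$$

For $O=X^{\uparrow\downarrow}$ we have $O^\dagger[H,O]=-BX^{\downarrow\downarrow}-a^\dagger_\downarrow h_\downarrow$, and $|\langle a^\dagger_\downarrow h_\downarrow\rangle|\le t\sqrt{n_\downarrow\delta}$. Thus $B+T\ln n_\downarrow\le t\sqrt{\delta/n_\downarrow}$, which gives

$$n_\downarrow\le\max\{t^2\delta/y^2,\ e^{-\beta(B-y)}\}\qquad\text{for every }y>0.\tag{5}$$

We now use a fixed-point argument, as was done for iterated perturbation theory in [11]. Measure energies from $\mu$. The triples $(\Delta_\uparrow,\Delta_\downarrow,B)$ with masses at most $t^2$ and $F/2\le B\le F$ form a convex set, which is compact in the vague topology. For each triple, $\langle X^{00}\rangle$ is strictly monotone in the hole level of the impurity and has range $(0,1)$. Fix that level so that the doping is $\delta$.

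Let $\tilde g_\sigma$ be the integral in (3), and map the triple to $\Delta'_\sigma=\zeta_\sigma-1/\tilde g_\sigma$ and $B'=Fm$. By (5) with $y=B/2$ we have $m\ge\frac12$, so $B'$ is in the allowed range.

The impurity self-energy is causal, so ${\rm Im}\,\zeta_\sigma\ge{\rm Im}\,z$. Consider the operator $M=\begin{pmatrix}\zeta_\uparrow&-e\\-e&\zeta_\downarrow\end{pmatrix}$ on $L^2(\rho_0)^2$, and its compression $M_\perp$ to the complement of $(1,0)$. The Schur formula gives $\Delta'_\uparrow=\langle v,M_\perp^{-1}v\rangle$ with $v=(0,e)$ and $\|v\|=t$. Therefore ${\rm Im}\,\Delta'_\uparrow\le0$ and $|\Delta'_\uparrow|\le t^2/{\rm Im}\,z$. It follows that $\Delta_\uparrow'$ is the transform of a positive measure of mass at most $t^2$. The same holds for $\Delta'_\downarrow$.

The map is continuous. Vague convergence implies bounded pointwise convergence of the bath propagators at imaginary times $0<\tau<\beta$. The $n$-th term of the hybridization expansion is bounded by $(C\beta t)^n/n!$. So $g_\sigma$ converges at the Matsubara frequencies, and everywhere off the real axis by Vitali's theorem. The Schauder–Tychonoff theorem now yields a fixed point, at which $\tilde g_\sigma=g_\sigma$. ∎

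## 4 Spectral functions

The result is expressed through the string Hamiltonian of one hole [3],

$$(K\psi)(l)=lF\psi(l)+t\psi(l-1)+t\psi(l+1),\qquad l\ge0,\quad\psi(-1)=0 .$$

Its eigenvalues $\omega_0<\omega_1<\dots$ are the zeros of the Bessel function $J_{-1-\omega/F}(2t/F)$, and $\omega_0<0$. The normalized eigenvectors are $\psi_n(l)\propto(-1)^lJ_{l-\omega_n/F}(2t/F)$ (cf. [12]). With $Z_n=\psi_n(0)^2>0$, the one-hole Green's function is

$$g_0(z)=\sum_n\frac{Z_n}{z-\omega_n}=\frac1{z-t^2g_0(z-F)} .$$

Removing the first $k$ sites of the chain leaves $K+kF$. This implies

$$\omega_{n+1}>\omega_n+F,\qquad t^2g_0(\omega_n-F)=\omega_n,\qquad \psi_0(k)=t\,g_0(\omega_0-kF)\,\psi_0(k-1).\tag{6}$$

Moreover, $(K+F-\omega_n)\psi_n(\cdot+1)=-t\psi_n(0)e_0$, where $e_0$ is the first site. The scalar product with $\psi_n$ gives

$$\sum_l\psi_n(l)\psi_n(l+1)=-tZ_n/F .\tag{7}$$

We write $\theta_k=\psi_0(k)^2$ for the distribution of string lengths in the lowest level. By (7), its mean is $\ell=(\omega_0F+2t^2Z_0)/F^2$. Further, let

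$$p=e^{-\beta F},\qquad \eta=\delta+p,\qquad \lambda_0=1,\qquad \lambda_k=1+\lambda\quad(k\ge1),$$

$$M_{ij}(z)=Z_iZ_j\Big(\frac1{z-\omega_i}-\frac1{z-\omega_j}\Big)^2,\qquad E_{ijk}=\omega_i+\omega_j-\omega_0+(k-1)F .$$

**Theorem 2.** *Fix $J^*>0$ and $\alpha>0$. Take any sequence of solutions with $m\ge\frac12$, $T\to0$ and $0<\delta\le e^{-\alpha/T}$. Up to errors $o(\eta)$, and for ${\rm Im}\,z\ge2t$,*

$$n_\downarrow=p+\ell\delta,\qquad g^+_\uparrow=\nu(z),\qquad g^+_\downarrow=\nu(z+F),\qquad g^-_\downarrow=\xi(z),\qquad g^-_\uparrow=g_0+g_1 .$$

*Here*

$$\nu(z)=\delta\sum_{k\ge0}\frac{\theta_k}{z-\omega_0+kF},\tag{8}$$

$$\xi(z)=(\delta+p)\,g_0(z+F)-\frac{\delta Z_0}{z-\omega_0+F}+\delta t^2\sum_{k\ge1}\theta_{k-1}\sum_{i<j}\frac{M_{ij}(\omega_0-kF)}{z-E_{ijk}},\tag{9}$$

*and $g_1$ is the bounded solution of*

$$\begin{aligned}g_1(z)={}&t^2g_0(z)^2\big[g_1(z-F)+\Lambda(z-F)+\xi(z)+F(\delta+2n_\downarrow)\,g_0'(z-F)\big]\\&-(\delta+n_\downarrow)\,g_0(z)-\frac{\delta t^2Z_0}{F}\,g_0'(z)+\delta t^2\sum_{k\ge0}\lambda_k\theta_k\sum_{i<j}\frac{M_{ij}(z)}{z-E_{ijk}},\end{aligned}\tag{10}$$

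*with $n_\downarrow=p+\ell\delta$ and*

$$\Lambda(z)=\lambda t^2\Big[g_0(z)^2\xi(z)+\delta\sum_{k\ge1}\theta_{k-1}\frac{g_0(z)^2-g_0(\omega_0-kF)^2}{z-\omega_0+kF}\Big].$$

Such sequences exist by Proposition 1. The ratio $\delta/p$ is unrestricted, so the regime $\delta\gg p$, in which doping dominates, is included. Iterating (10) gives a convergent series, because $g_0(z-jF)\to0$ as $j\to\infty$. Thus $g_1$ is meromorphic in the whole plane, with real poles.

*Proof.* We write $X\lesssim Y$ or $X=\tilde O(Y)$ if $|X|\le C\beta^CY$. Since $\eta$ is exponentially small, any positive power of $\eta$ outweighs these factors. We abbreviate

$$h=h_\downarrow,\qquad a=a_\downarrow,\qquad b=a_\uparrow,\qquad S=X^{\downarrow\uparrow},\qquad Q=1-X^{\uparrow\uparrow},$$

so that $h^\dagger_\uparrow=h^\dagger S$.

**Step 1: small quantities.** Inequality (5) with $y=T$ and $B\ge F/2$ gives $\beta(F-B)\to0$. Applied again, it gives $n_\downarrow\lesssim\eta$. Hence $\|b\|^2=t^2(n_\downarrow+\delta)\lesssim\eta$.

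On the line ${\rm Im}\,z=y\le1$ we have $|g_\uparrow|\le1/y$ and $|g_\downarrow|\lesssim\eta/y$. The $L^2$ norms on this line are $O(y^{-1/2})$ and $\tilde O(\eta y^{-1/2})$. The terms of (4) that are at least quadratic in $g_\downarrow$ therefore have $L^1$ norm $\lesssim\eta^2/y^4$. For a smooth $u$ that is $\lesssim1$ together with its derivatives, the Helffer–Sjöstrand formula [13] then gives

$$\begin{aligned}\int u\,d\Delta_\uparrow&=t^2\!\int u\,dA_\downarrow+\tilde O(\eta^2),\\ \int u\,d\Delta_\downarrow&=t^2\!\int u\,dA_\uparrow+\lambda t^4\!\iiint u[E,E',E'']\,A_\downarrow(dE)A_\uparrow(dE')A_\uparrow(dE'')+\tilde O(\eta^2).\end{aligned}\tag{11}$$

Here $u[\cdot,\cdot,\cdot]$ is the second divided difference. Taking $u=f$, we see that $\Delta^+_\uparrow$ has mass $t^2\delta+\tilde O(\eta^2)$ and that $\Delta_\downarrow^+$ has mass $\lesssim\eta$.

Split $H=H_0+V$ with $V=b^\dagger h_\uparrow+h_\uparrow^\dagger b$. Then $\|V\|\lesssim\sqrt\eta$, and $H_0$ conserves $Q$. Let $L_0$ and $\Psi_0$ belong to $H_0$. The Dyson series and Hölder's inequality give

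$$\Psi=\Psi_0+\Psi_1+\tilde O(\eta),\qquad\Psi_1=-\int_0^{\beta/2}e^{-\tau L_0}V\Psi_0\,d\tau .\tag{12}$$

In particular, $P=\|Q\Psi_0\|^2\lesssim\eta$. Let $\Omega$ be the normalized vector $(1-Q)\Psi_0$, which describes an up spin in the free thermal bath. For bounded $\varphi$,

$$X^{\uparrow\uparrow}a(\varphi)\Psi=a(\varphi)\Omega+\tilde O(\eta),\qquad\|a(\varphi)\Omega\|^2=\int|\varphi|^2d\Delta^+_\downarrow\lesssim\eta .\tag{13}$$

To see the first relation, consider the norm of $X^{\uparrow\uparrow}a(\varphi)e^{-\tau L_0}V\Psi_0$. On ${\rm Re}\,\tau=0$ it is at most $\|a(\varphi)\|\,\|b\|\,\|h_\uparrow\Psi_0\|$. On ${\rm Re}\,\tau=\beta/2$ it is at most $\|a(\varphi)\Omega\|\,\|V\|$. Both bounds are $\lesssim\eta$, and the three-lines theorem covers the values in between.

**Step 2: equation of motion.** For $Q=1$, $H_0$ describes free fermions with a constant energy $B$. Apart from the decoupled $b$ bath, their one-particle Hamiltonian is $\mathcal K-B$, where

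$$\mathcal K(\varphi_0,\varphi_1)=\Big(\int\varphi_1\,d\Delta_\downarrow,\ \varphi_0+(E+B)\varphi_1\Big)\qquad\text{on }\mathbb C\oplus L^2(\Delta_\downarrow).$$

With $e_0=(1,0)$,

$$\varphi^z=(z-\mathcal K)^{-1}e_0=G(z)\Big(1,\frac1{z-B-E}\Big),\qquad G(z)=\frac1{z-\Delta_\downarrow(z-B)} .$$

Define $C^\dagger(\varphi)=\varphi_0h^\dagger+Qa^\dagger(\varphi_1)$ and $\Pi^\dagger(\varphi)=C^\dagger(\varphi)S$, so that $\Pi^\dagger(e_0)=h^\dagger_\uparrow$. From $[H_0,S]=BS+h^\dagger Sa$ one finds exactly

$$[H,\Pi^\dagger(\varphi)]=\Pi^\dagger(\mathcal K\varphi)+R(\varphi),$$

$$R(\varphi)=C^\dagger(\varphi)h^\dagger Sa+\varphi_0\,b^\dagger X^{\uparrow\uparrow}-\Pi^\dagger(\varphi)\,b^\dagger h_\uparrow .\tag{14}$$

By Step 1,

$$R(\varphi)\Psi=C^\dagger(\varphi)h^\dagger Sa\,\Omega+\varphi_0b^\dagger\Omega+\tilde O(\eta),\tag{15}$$

and this vector has norm $\lesssim\sqrt\eta$.

The commutator relation gives $(z-L)^{-1}h^\dagger_\uparrow\Psi=\Pi^\dagger(\varphi^z)\Psi+(z-L)^{-1}R(\varphi^z)\Psi$. We use this twice, as in the memory-function formalism [14]:

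$$g^-_\uparrow=\langle h_\uparrow\Pi^\dagger(\varphi^z)\rangle+\langle\Pi(\varphi^{\bar z})R(\varphi^z)\rangle+Y,\qquad Y=\big\langle R(\varphi^{\bar z})\Psi,(z-L)^{-1}R(\varphi^z)\Psi\big\rangle .$$

The first expectation equals $n_\uparrow G$. The three terms of (14) contribute to the second as follows.

- The first gives $-G\langle a^\dagger(\varphi^z_1)X^{\uparrow\uparrow}a\rangle$, which (13) evaluates.
- The second gives zero.
- In the third, $\Pi(\varphi^{\bar z})\Pi^\dagger(\varphi^z)=X^{\uparrow\uparrow}[-G'(z)-a^\dagger(\varphi_1^z)a(\varphi_1^{\bar z})]$. The operator part contributes $\tilde O(\eta^{3/2})$ by (13).

Uniformly for ${\rm Im}\,z\ge2t$, therefore,

$$g^-_\uparrow=n_\uparrow G-G^2\Delta^+_\downarrow(z-B)+\langle b^\dagger h_\uparrow\rangle\,G'+Y+\tilde O(\eta^{3/2}).\tag{16}$$

**Step 3: concentration on the ladder.** Equation (16) implies $g_\uparrow=G+\tilde O(\eta)$. We also have

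$$G-g_0=Gg_0\,[\Delta_\downarrow(z-B)-t^2g_0(z-F)],\tag{17}$$

with $t^2|Gg_0|\le\frac14$. Together with (4), this shows that $g_\uparrow-g_0$ and $G-g_0$ are uniformly $\lesssim\eta$ for ${\rm Im}\,z\ge2t$.

To pass to the real axis, define

$$W(E)=\frac1{E^2+9t^2}\prod_n\frac{(E-\omega_n)^2}{(E-\omega_n)^2+9t^2}.$$

The product is analytic and bounded by $1$ for $|{\rm Im}\,E|\le2t$. For real $E$ at distance at least $s\le1$ from the ladder, $W\ge cs^2/(1+E^2)$. Integration along the lines ${\rm Im}\,z=\pm2t$ gives

$$\int W\,dA_\uparrow=\oint\frac{dz}{2\pi{\rm i}}\,W\,(g_\uparrow-g_0)\lesssim\eta .\tag{18}$$

The second moment of $A_\uparrow$ is bounded, since $[H,h^\dagger_\uparrow]$ is bounded. By Cauchy–Schwarz, the weight at distance at least $s$ from the ladder is $\lesssim\sqrt\eta/s$. Thus $A_\uparrow$ has weight $Z_n+o(1)$ within $o(T)$ of each $\omega_n$.

The same statements hold for the measure $A_G$ whose transform is $G$. They also hold for the $L_0$-spectrum of $h^\dagger_\uparrow\Psi_0$, because $\|L-L_0\|$ and $\|\Psi-\Psi_0\|$ are $\lesssim\sqrt\eta$.

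Now $\delta\ge f(\omega_0+T)Z_0/2$ along the sequence, so $q=e^{-\beta(\omega_0-\mu)}=O(\delta)$. With $w=\min(\alpha,F)/5$, we eventually have $\mu\le\omega_0-4w$. Consequently:

(i) $\Delta_\downarrow$ has weight $\lesssim\sqrt\eta$ below $\omega_0-2w$, by (11).

(ii) $\Delta_\uparrow^+$ and $A^+_\downarrow$ have weight $\lesssim\eta e^{-\beta w}$ above $\omega_0-3w$.

**Step 4: the doped holes.** The measures $A_\downarrow$ and $A^+_\uparrow$ depend only on $Q\Psi$. For vectors of norm $\lesssim\sqrt\eta$, replacing $L$ by $L_0$ changes time correlations by $\tilde O(\eta^{3/2})$ at fixed time. Right multiplication by $Q$ commutes with $L_0$ and distinguishes $Q\Psi_0$ from $Q\Psi_1$. The contributions of these two vectors therefore add. We denote the unit mass at $x$ by $\epsilon_x$.

*The vector $Q\Psi_0$.* Disconnect the $a$-bath levels below $\omega_0-2w$. By (i), this changes $H_0$ by $\tilde O(\eta^{1/4})$, and hence changes $P$ by a factor $1+o(1)$.

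The one-particle levels of the coupled system now interlace the remaining bath levels. By Step 3, the lowest one is $\omega_0-F+o(T)$. All the others change the partition function by a factor between $(1+e^{-2\beta w})^{-1}$ and $1$. Therefore

$$P=p\,(1+q/p)(1+o(1))=p+q+o(\eta).$$

The free-fermion contribution to $A_\downarrow$ is $P\,A_G(dE+B)$, and $f(\omega_0-F)=q/(p+q)$. Up to $o(\eta)$ we obtain

$$A^+_\downarrow:\ \ qZ_0\epsilon_{\omega_0-F},\qquad A^-_\downarrow:\ \ (p+q)\sum_nZ_n\epsilon_{\omega_n-F}-qZ_0\epsilon_{\omega_0-F}.\tag{19}$$

By detailed balance and Step 3, $h_\uparrow\Psi_0$ contributes $qZ_0\epsilon_{\omega_0}$ to $A^+_\uparrow$. This exhausts its weight up to $o(\eta)$, because $\|h_\uparrow\Psi_0\|=\|h\Psi_0\|$.

*The vector $Q\Psi_1$.* By (12),

$$Q\Psi_1=-\frac{1-e^{-\beta L_0/2}}{L_0}\,v,\qquad v=h^\dagger_\uparrow b\Psi_0,\qquad\|v\|^2=O(\eta).$$

The $b$ bath is decoupled in $H_0$. The frequencies of $v$ are thus $E'-E$, where $E'$ is distributed as the spectrum of $h^\dagger_\uparrow\Psi_0$ and $E$ as $\Delta^+_\uparrow$. By Step 3 and (ii), the weight at frequencies below $w$ is $\lesssim\eta(\sqrt\eta+e^{-\beta w})$.

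On frequencies in $[0,w]$ the multiplier of $v$ is at most $\beta/2$ in modulus. Negative frequencies contribute a vector of norm at most

$$\tfrac\beta2\|e^{-\beta L_0/2}v\|=\tfrac\beta2\|b^\dagger h_\uparrow\Psi_0\|\lesssim\eta .$$

Hence $Q\Psi_1=-u(L_0)v+o(\sqrt\eta)$. Here $u$ is a fixed smooth odd function equal to $1/x$ for $x\ge w$, and its Fourier transform is integrable.

It follows that $\|Q\Psi\|^2=O(\eta)$, with no powers of $\beta$. Since $[H,h]=Bh-Qa-Sb$, the measures $A^+_\downarrow/\eta$ have bounded second moments. We pass to a subsequence along which they converge weakly and along which $q/\eta$ and $\delta/\eta$ converge. By (11), $\Delta_\uparrow^+/\eta$ and $t^2A^+_\downarrow/\eta$ have the same limit.

The dynamics of the remaining vectors is that of one or two free holes. Let $y$ be $\Omega$, $a\Omega/\sqrt\eta$ or $b\Omega/\sqrt\eta$. Wick's theorem gives $\|a(\varphi)e^{-{\rm i}sL_0}y\|\lesssim\sqrt\eta$ for bounded $\varphi$. Duhamel's formula, with $[H_0,S]=BS+h^\dagger Sa$, then gives

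$$e^{-{\rm i}sL_0}\prod_jC^\dagger(\varphi_j)\,Sy=e^{-{\rm i}sB}\prod_jC^\dagger\big(e^{-{\rm i}s(\mathcal K-B)}\varphi_j\big)\,Se^{-{\rm i}sL_0}y+\tilde O(\sqrt\eta)\tag{20}$$

for bounded $s$. Also $C(\varphi)Se^{-{\rm i}sL_0}y=\tilde O(\sqrt\eta)$ whenever the bath component of $\varphi$ is bounded. Scalar products of the vectors (20) therefore reduce to Slater determinants. All wave functions that occur are functions of $\mathcal K$ applied to $e_0$, so these determinants depend only on $A_G$. In the limit, $\mathcal K$ may thus be replaced by $K$.

Apply (20) under the Fourier integral for $u(L_0)$ and use dominated convergence. In the limit, $Q\Psi_1$ consists of states in which a $b$-hole of energy $E$ has been removed and a hole with wave function $\chi_E=(E-K)^{-1}e_0$ has been created. They carry the weight $\Delta^+_\uparrow(dE)$. The three operators act as follows.

- The operator $h_\uparrow$ yields the amplitude $g_0(E)$, at energy $E$ in $A^+_\uparrow$.
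- The operator $h$ yields the same amplitude, at energy $E-F$ in $A^+_\downarrow$.
- The operator $h^\dagger$ yields $e_0\wedge\chi_E$, with weights $M_{ij}(E)$ at the energies $\omega_i+\omega_j-F-E$ in $A^-_\downarrow$.

*Self-consistency.* After division by $\eta$, the limiting measures obey

$$A^+_\uparrow=qZ_0\epsilon_{\omega_0}+t^2g_0^2A^+_\downarrow,\qquad A^+_\downarrow(dE)=A^+_\uparrow(dE+F).$$

By (ii), $A^+_\downarrow$ is supported below $\omega_0$. These equations can therefore be solved downwards in steps of $F$. With (6), their only solution is $A^+_\uparrow=q\sum_k\theta_k\epsilon_{\omega_0-kF}$. Its mass is $\delta$, so $q=\delta+o(\eta)$. This proves (8). Together with (19) and the third item above, it proves (9).

Since $t\psi_0(k-1)\chi_{\omega_0-kF}=\psi_0(k+\cdot)$, the mass of (9) is

$$n_\downarrow=p+\delta\sum_{k\ge0}\sum_{l\ge1}\theta_{k+l}=p+\ell\delta .$$

**Step 5: the terms of (16).** All equalities in this step hold up to $o(\eta)$. The form of $Q\Psi_1$, together with (6) and (7), gives

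$$\langle b^\dagger h_\uparrow\rangle=\langle b\Omega,h_\uparrow\Psi_1\rangle=\int g_0\,d\Delta^+_\uparrow=-\delta t^2Z_0/F .$$

Next insert $u=f\chi$ in the second line of (11), with $\chi(E)=e^{-{\rm i}sE}$. By Step 3 we may restrict to $E',E''\ge\omega_0-w$. For $E\ge\omega_0-3w$ the divided difference is $\lesssim e^{-\beta w}$. For smaller $E$ it equals $f(E)\chi(E)/[(E-E')(E-E'')]$, with an error of the same size. Hence

$$\Delta^+_\downarrow=t^2A^+_\uparrow+\lambda t^4g_0^2A^+_\downarrow=\delta t^2\sum_{k\ge0}\lambda_k\theta_k\,\epsilon_{\omega_0-kF}.\tag{21}$$

The two vectors in (15) lie in different sectors of $Q$, so they contribute separately to $Y$. The second has the spectrum $\Delta^-_\uparrow=t^2A^-_\downarrow$ and gives $t^2g_0^2\xi$. By (20) and (21), the first gives the last sum in (10).

Finally, (4) and (21) give

$$\Delta_\downarrow-\Delta^+_\downarrow=t^2(g^-_\uparrow+\Lambda).$$

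Insert these results and (17) into (16), using $F-B=F(\delta+2n_\downarrow)$. Every inhomogeneous term is now uniformly $O(\eta)$, and the recursion contracts by a factor $\frac14$. Hence $g^-_\uparrow-g_0$ is uniformly $O(\eta)$ and equals $g_1+o(\eta)$. The limits depend only on $\delta/\eta$, so the result holds along the whole sequence. ∎

## 5 Comparison to one hole in the Néel state

For one hole at $T=0$, the peaks at $\omega_n$ are sharp and there is no weight between them. We now determine how doping changes this.

Fix a closed interval $I_n$ that has $\omega_n$ in its interior and contains no other pole of $g_1+\nu$. Let $\Gamma_n^2$ be the variance of $A_\uparrow$, restricted to $I_n$ and normalized. Put $D_n=\omega_n-\omega_0$.

**Theorem 3.** *Under the assumptions of Theorem 2, the $n$-th peak has weight $Z_n+o(1)$ and centre $\omega_n+O(\eta)$. Up to $o(\eta)$,*

$$\Gamma_0^2=(1+\lambda)\,\omega_0^2Z_0^2\,p,\qquad\Gamma_n^2\ge(1+\lambda)\,\omega_0^2Z_0^2\,\delta\quad(n\ge1).\tag{22}$$

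*For all but countably many values of $J^*/t$, and for $n\ge1$,*

$$\boxed{\begin{aligned}\Gamma_n^2={}&(1+\lambda)\big[\omega_n^2Z_n^2(\delta+p)+\omega_0^2Z_0^2\,\delta\big]\\&+\delta\Big(\frac{t^2Z_0Z_nD_n}{F}\Big)^2\Big[\frac1{(D_n-F)^2}+\frac1{(D_n+F)^2}\Big]+o(\eta).\end{aligned}}\tag{23}$$

*For the same values, $A_\uparrow$ has a satellite at $\omega_n-F$, $n\ge1$, whose weight is, up to $o(\eta)$,*

$$s_n=(\delta+p)\frac{\omega_n^2Z_n}{t^2}+\delta\,\frac{t^2Z_0^2Z_nD_n^2}{F^2(D_n-F)^2}.\tag{24}$$

*Proof.* By Step 5, the integral (18) is $O(\eta)$. For $|{\rm Im}\,z|>2t$, the Cauchy transform of the positive measure $WA_\uparrow/\eta$ is

$$\frac1\eta\oint\frac{dz'}{2\pi{\rm i}}\,\frac{W(z')\,[g_\uparrow(z')-g_0(z')]}{z-z'} .$$

Along subsequences on which $\delta/\eta$ converges, we may replace $g_\uparrow-g_0$ by $g_1+\nu$. Continued into the strip from either side, the integral then equals $W(g_1+\nu)/\eta$ plus one and the same analytic function. By Stieltjes inversion, the limiting measure consists of atoms whose weights are the residues of $W(g_1+\nu)/\eta$.

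Off the ladder, the residues of $g_1+\nu$ are therefore the weights of $A_\uparrow$. On the ladder,

$$\int_{I_n}(E-\omega_n)^2dA_\uparrow=c_n+o(\eta),$$

where $c_n$ is the coefficient of $(z-\omega_n)^{-3}$ in $g_1$. Repeating (18) with $W(E)/(E-\omega_n)$ shows that the first moment on $I_n$ is $O(\eta)$. Hence $\Gamma_n^2=c_n/Z_n+o(\eta)$.

By (6), $\omega_n-F$ is not on the ladder. In the last sum of (10), a triple pole at $\omega_n$ arises only from $(i,j,k)=(0,n,1)$, which requires $n\ge1$. Using $t^2\theta_1=\omega_0^2Z_0$, we get

$$\frac{c_n}{Z_n}=t^2Z_n\Big[\operatorname*{Res}_{\omega_n-F}(g_1+\Lambda)+\operatorname*{Res}_{\omega_n}\xi\Big]+(1-\delta_{n0})(1+\lambda)\,\omega_0^2Z_0^2\,\delta .\tag{25}$$

The residues are nonnegative, which gives the inequality in (22).

At or below $\omega_0$, the only pole of $\xi$ is the one at $\omega_0-F$, with residue $pZ_0$. By (6) and (10), $g_1+\Lambda$ has the residue $(1+\lambda)pZ_0\omega_0^2/t^2$ there. This gives $\Gamma_0^2$.

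For (23) we must exclude accidental coincidences of poles. The eigenvalues are analytic in $t/F$, and the Bessel series gives

$$\frac{\omega_n}F=n-\frac{(t/F)^{2n+2}}{n!\,(n+1)!}+\dots$$

The functions $1,\omega_0/F,\omega_1/F,\dots$ are thus linearly independent. Outside a countable set of couplings, $\omega_i+\omega_j-\omega_0-\omega_n$ is a multiple of $F$ only if $\{i,j\}=\{0,n\}$.

For such couplings, the leftmost pole of $g_1$ in $\omega_n+F\mathbb Z$ is at $\omega_n-F$. By (10), its residue is

$$t^2g_0(\omega_n-F)^2(\delta+p)Z_n+\delta t^2Z_0M_{0n}(\omega_n-F),$$

which is (24). The other two residues are

$$\operatorname*{Res}_{\omega_n-F}\Lambda=\lambda(\delta+p)\frac{\omega_n^2Z_n}{t^2},\qquad\operatorname*{Res}_{\omega_n}\xi=\delta t^2Z_0M_{0n}(\omega_0-F)=\delta\,\frac{t^2Z_0^2Z_nD_n^2}{F^2(D_n+F)^2}.$$

Inserting them into (25) gives (23). ∎

These formulas have a simple interpretation. Two holes that share a string occupy two different levels $i<j$ and have the energy $\omega_i+\omega_j-F$. Such pairs produce the satellites. A pair $(0,n)$ together with one overturned spin has exactly the energy of two separate holes in the levels $0$ and $n$. A hole injected into level $n$ is therefore in resonance with every doped hole, and this broadens its peak by an amount of order $\sqrt\delta$.

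The corresponding resonance for $n=0$ would require the forbidden pair $(0,0)$. So for $\delta\gg p$ the ratio $\Gamma_0/\Gamma_n$ tends to zero. Pauli blocking of symmetric two-hole configurations was found earlier by Nielsen in a study of hole binding [8].

For $\delta=0$ and $\lambda=0$, equation (10) is the linearization in $p$ of the Logan–Stumpf equation [4],

$$\bar G(z)^{-1}=z-t^2\big[n_\uparrow\bar G(z-B)+n_\downarrow\bar G(z+B)\big],\qquad g_\uparrow=n_\uparrow\bar G .$$

Thermal flips broaden the lowest peak along with all the others. Doping thus cannot be imitated by a higher temperature.

Nor can it be imitated by the replacement $J^*\to mJ^*$, which was tried in [6] with mixed success. That replacement reproduces only the term with $g_0'(z-F)$ in (10), and the remaining terms are of the same order.

The coefficients simplify for $J^*\ll t$ at fixed $n$. There $\omega_n\to-2t$ and $D_n/F\to\infty$ [3], while (7) gives $Z_n\simeq F/t$. On the hypercubic lattice, (22) and (23) become

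$$\Gamma_0^2\simeq2J^{*2}p,\qquad\Gamma_n^2\simeq J^{*2}\big(\tfrac92\,\delta+2p\big)\quad(n\ge1).$$

The limit $\eta\to0$ is taken first here.

## 6 Conclusion

We have established the string ladder of the doped antiferromagnetic $t$-$J$ model within DMFT without approximating the impurity problem. The Green's function is given to first order by (8)–(10), and the staggered magnetization is $m=1-2p-(1+2\ell)\delta$ to the same order. Doping broadens the excited peaks by an amount proportional to $\sqrt\delta$ and creates two-hole satellites. It does not broaden the lowest peak at this order.

The results are asymptotic for $T\to0$ with $\delta\le e^{-\alpha/T}$. They do not cover the degenerate hole gas at $T=0$, and they provide no error bars at the dopings of up to 15% explored in [6]. We have determined the variances of the peaks but not their full line shapes. As in [6], we considered homogeneous two-sublattice solutions in $d=\infty$. Their stability against phase separation [15] and the effect of transverse spin fluctuations in finite dimensions are separate questions.
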